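\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\lh}{L'H\^{o}\-pital}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sc}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}

\title{L'H\^opital Valuations of Vector Fields in Every Dimension}
\author{Claude}
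\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the \lh{} valuations of a germ of holomorphic vector field in any dimension. They are the valuations of contact with its formal trajectories, which are series in finitely many non-resonant monomials and one logarithm. In particular, their value groups and residue fields are finitely generated. The logarithm is superfluous in rank $1$ and may be needed in rank $2$. We also prove that every isolated singularity has a formal trajectory, even when it has no separatrix.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Our aim is to describe, for every $n$, the valuations which obey \lh's rule with respect to a germ $\partial$ of holomorphic vector field at $(\CC^n,0)$. Extending a notion of Rosenlicht \cite{Ros}, Fortuny Ayuso \cite{For} calls $\nu$ a \emph{\lh{} valuation} for $\partial$ if
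\[
\nu\left(\frac ab-\frac{\partial a}{\partial b}\right)>0
\]
for all $a,b$ with $\nu(a)\geq\nu(b)>0$ and $\partial b\neq0$. For $n=2$ he proves that the centers of such a valuation on invariant exceptional lines are singular points of the field. From this he decides, type by type, which valuations are \lh. Those with infinitely many Puiseux exponents never are. The method rests on the list of valuations of the plane and on Seidenberg's reduction of singularities.

Our main result, Theorem \ref{the:main} of Section 3, gives a characterization with no restriction on the dimension, the rank or the residue field: \emph{a valuation is \lh{} for $\partial$ if and only if it measures contact with a formal trajectory of $\partial$}. Such a trajectory is a solution given by series in finitely many monomials, with coefficients polynomial in one logarithm. The theorem includes the fact that \emph{the value group and the residue field of a \lh{} valuation are finitely generated}. This is the general form of the exclusion of infinitely many Puiseux exponents. The proof uses no reduction of singularities.

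Two questions then arise. The first is whether the logarithm can be dropped. In Section 4 we show that it can in rank $1$, where the valuation comes from a non-resonant linear field, and that it cannot in general. The second is whether trajectories exist. Camacho and Sad \cite{CS} proved that every plane singularity has a separatrix, whereas G\'omez-Mont and Luengo \cite{GL} found isolated singularities in $\CC^3$ having none. Theorem \ref{the:existence} of Section 5 states that \emph{every isolated singularity, in any dimension, has a formal trajectory}. Sections 1 and 2 contain the notation and the definitions.

The closest earlier results concern solutions which are already given as series. Grigoriev and Singer \cite{GS} and J.~Cano \cite{Can} proved finiteness theorems for the exponents of power series solutions with real or rational exponents (see also \cite{CF}). Van der Hoeven \cite{vdH} did so for transseries, and Matusinski \cite{Mat} for series of finite rank with a derivation of Hardy type. Our Lemma \ref{lem:support} is an argument of that kind. The additional work here is to obtain the series from an abstract valuation. In the real setting, Cano, Moussu and Rolin \cite{CMR} use the valuation of a non-oscillating trajectory to uniformize three-dimensional fields along it, and Aschenbrenner, van den Dries and van der Hoeven \cite[\S13]{ADH2} embed differentially algebraic Hardy fields into the transseries. Our fields need not be ordered, of Hardy type, or differentially algebraic. For higher dimension, \cite{For} refers to its author's thesis, which we have not seen.

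\section{Valuations centered in $\CC\{x_1,\dots,x_n\}$ and series}
Let $(\OO,\mm)$ be the local ring $\CC\{x_1,\dots,x_n\}$ and $\MM$ its field of fractions. For a multi-index $\beta$, we write $f_\beta$ for the partial derivative of $f$ of order $\beta$ divided by $\beta!$. The value of a vector, or of a differential operator, is the least value of its coefficients. Since we shall pass to residue fields, we need fields more general than $\MM$.

\begin{definition}
An \emph{analytic field} is a field $K$ with a ring homomorphism $\OO\to K$, $f\mapsto f(x)$, not necessarily injective, such that $K$ is finitely generated as a field over the image. Its derivations are always assumed to satisfy the chain rule $\partial(f(x))=\sum f_{x_i}(x)\partial x_i$. A valuation $\nu$ of $K$ is \emph{centered in $\OO$} if $\nu(\OO)\geq0$ and $\nu(\mm)>0$.
\end{definition}

By Abhyankar's inequality \cite{Abh}, such a valuation has finite rational rank, and hence finite rank. For $K=\MM$ the rational rank is at most $n$.

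Given a derivation $\partial$, any finite subset of $K$ can be included in a system of generators $z=(x,w)\in K^N$ such that
\begin{equation}\label{eq:system}
\partial z=a(z),\qquad a\in\OO[W]^N,
\end{equation}
where $W$ is a tuple of indeterminates. Indeed, it suffices to adjoin to any system of generators the inverse of a common denominator of their derivatives.

\begin{lemma}\label{lem:density}
Let $\mu$ be a real valuation of $K$ with $\mu(\OO)\geq0$, and let $\pp=\{f\in\OO:\mu(f(x))>0\}$. After a linear change of coordinates, there is $d$ such that $\OO'=\CC\{x_1,\dots,x_d\}$ satisfies $\OO'\cap\pp=0$ and
\begin{equation}\label{eq:density}
\OO=\OO'[x_{d+1},\dots,x_n]+\pp^j\quad\text{for all }j.
\end{equation}
Hence $k=\Frac\OO'$ is a trivially valued subfield of $K$, and $k(z)$ is dense in $K$.
\end{lemma}
\begin{proof}
By Noether normalization we may assume that $\OO'\to\OO/\pp$ is injective and finite. Then $\OO/\pp^j$ is a finite $\OO'$-module. Modulo $(x_1,\dots,x_d)$ it is an Artinian quotient of $\OO$, so it is spanned by monomials, and Nakayama's lemma gives \eqref{eq:density}. As $\pp$ is finitely generated, $\mu(\pp^j)\to\infty$.
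\end{proof}

The next standard fact reduces linear systems to scalar equations.

\begin{lemma}\label{lem:scalar}
Let $J$ be an $N\times N$ matrix over a differential field $(K,\partial)$. There are non-zero $L,L'\in K[\partial]$ and matrices $P,P'$ over $K[\partial]$ with $P(\partial-J)=LI$ and $(\partial-J)P'=L'I$.
\end{lemma}
\begin{proof}
The quotient of $M_N(K[\partial])$ by the left ideal generated by $\partial-J$ is a finite-dimensional left $K$-vector space. So the classes of the $\partial^iI$ are linearly dependent. The same holds on the right.
\end{proof}

We use two kinds of series $\sum c_\gamma t^\gamma$ with coefficients in a domain $A$. If $G$ is a subgroup of $\RR$, then $A\langle G\rangle$ is the complete valued ring of series having finitely many exponents below any bound.

If $\Gamma$ is any ordered abelian group, a \emph{grid} is a set $\gamma_0+\NN\gamma_1+\dots+\NN\gamma_j$ with $\gamma_1,\dots,\gamma_j>0$. Subsets of grids are called \emph{grid-based} (see \cite[Ch.~2]{vdH}). They are well ordered, and finite unions and sums of them are grid-based. By Dickson's lemma, the non-negative part of a grid-based set lies in a monoid generated by finitely many positive elements. We denote by $A[[\Gamma]]$ the ring of series with grid-based support, and by $\ord$ the least exponent. Its units are the series whose initial coefficient is a unit of $A$. Series of positive order may be substituted in formal power series.

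\section{\lh{} Valuations and Formal Trajectories}
\begin{definition}
A valuation $\nu$ of an analytic field $K$, centered in $\OO$, is a \emph{\lh{} valuation} for a derivation $\partial$ if
\begin{equation}\label{eq:lh}
\nu(\partial c)>\nu(\partial b/b)\quad\text{whenever }\nu(c)\geq0,\ b\neq0,\ \nu(b)\neq0.
\end{equation}
We say that $\partial$ is \emph{normalized} for $\nu$ if $\nu(\partial c)>0$ for all such $c$ and $\nu(\partial b/b)\leq0$ for all such $b$.
\end{definition}

\begin{remark*}
Condition \eqref{eq:lh} does not change when $\partial$ is multiplied by an element of $K^\star$. For $\partial\neq0$ it is the condition of the Introduction, as one sees by putting $a=cb$ and replacing $b$ by $1/b$ if necessary. The proviso $\partial b\neq0$ is automatic: if $\partial e=0$ and $0<\nu(e)<\infty$, then a unit $c$ with $\partial c\neq0$ and the element $b=ec$ violate \eqref{eq:lh}, although $\partial b\neq0$.
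\end{remark*}

By \eqref{eq:lh}, the value $\psi(\gamma)=\nu(\partial b/b)$ depends only on $\gamma=\nu(b)\neq0$. The following properties of $\psi$ are known (see \cite{Ros} and \cite[Ch.~6]{ADH}).

\begin{lemma}\label{lem:psi}
Let $\nu$ be a non-trivial \lh{} valuation for $\partial$.
\begin{enumerate}
\item The number of values of $\psi$ is at most the rational rank of $\nu$, and some non-zero multiple of $\partial$ is normalized.
\item If $\partial$ is normalized, then $j|\psi(\gamma)|<|\gamma|$ for all $\gamma\neq0$ and $j\in\NN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the $\nu(\partial b_i/b_i)$ are distinct, with $\nu(b_i)\neq0$. If $c$ is a non-trivial product of integer powers of the $b_i$, then $\nu(\partial c/c)$ is one of those values, so $\nu(c)\neq0$ by \eqref{eq:lh}. This proves the bound. To normalize, divide $\partial$ by an element $\partial b/b$ at which $\psi$ is largest.

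For (2), we may suppose that $\gamma>0$ and $\delta=-\psi(\gamma)>0$. We have $\eta+\psi(\eta)>0$ for all $\eta>0$. In particular $\psi(\delta)>\psi(\gamma)$. So if $\gamma-j\delta>0$, then $\psi(\gamma-j\delta)=-\delta$, whence $\gamma-(j+1)\delta>0$.
\end{proof}

We now introduce the rings which replace $\CC[[t]]$ in the parametrization of solutions. If $\gamma\neq0$ belongs to an ordered group, $\Delta_\gamma$ denotes the largest convex subgroup not containing $\gamma$.

\begin{definition}\label{def:scale}
Let $\kappa\supset\CC$ be a field, $\Gamma$ a finitely generated ordered abelian group and $\ell$ an indeterminate. A \emph{scale} is the ring $\Sc=\kappa[\ell][[\Gamma]]$ together with an additive map $\lambda:\Gamma\to\Sc$ such that, for all $\gamma\neq0$,
\begin{enumerate}
\item[a)] (triangularity) $\supp\lambda(\gamma)\subset\Delta_\gamma$;
\item[b)] (non-resonance) $\lambda(\gamma)$ is a unit of $\Sc$ of order $\leq0$.
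\end{enumerate}
Its derivation is
\[
D\Big(\sum p_\gamma(\ell)t^\gamma\Big)=\sum\big(p_\gamma'(\ell)+\lambda(\gamma)p_\gamma(\ell)\big)t^\gamma .
\]
\end{definition}

One may read $t^\gamma$ as $\exp\int\lambda(\gamma)\,d\ell$. On the smallest non-zero convex subgroup $\lambda$ takes values in $\kappa$, so $\ell$ is a constant multiple of the logarithm of a monomial.

As $\Gamma$ is finitely generated, all the $\lambda(\gamma)$ have support in one grid. Hence $D$ is well defined, commutes with the infinite sums above and satisfies the chain rule. By a), it preserves the series of order $\geq0$, those of order $>0$, and those supported in a given convex subgroup. For $f\in\Sc$ with initial term $p(\ell)t^\gamma$, put
\[
v(f)=(\gamma,-\deg p)\in\Gamma\times\ZZ,
\]
with the lexicographic order. This defines a valuation of $\Frac\Sc$.

\begin{lemma}\label{lem:scale}
The pair $v,D$ satisfies \eqref{eq:lh}, and the field of constants of $\Frac\Sc$ is $\kappa$.
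\end{lemma}
\begin{proof}
We work in the field $\kappa(\ell)[[\Gamma]]$, to which $v$ and $D$ extend. If $b$ has initial term $pt^\gamma$, then $Db/b=\lambda(\gamma)+p'/p$ up to a series of positive order. So $v(Db/b)\leq(0,0)$ if $\gamma\neq0$, and $v(Db/b)=(0,1)$ if $\gamma=0$ and $\deg p\neq0$. If $v(c)\geq0$, then $c=p+\varepsilon$ with $\deg p\leq0$ and $\ord\varepsilon>0$, so that $v(Dc)\geq(0,2)$. This proves \eqref{eq:lh}. In particular non-zero constants have value $0$, so every constant equals its residue, which lies in $\kappa$.
\end{proof}

\begin{definition}
A \emph{formal trajectory} of $\partial=\sum a_i\,\partial/\partial x_i$, $a_i\in\OO$, is a non-zero vector $\varphi\in\Sc^n$ of positive order, in some scale $\Sc$, such that
\[
D\varphi=h\,a(\varphi)\quad\text{for some }h\in\Frac\Sc .
\]
Put $\qq_\varphi=\{f\in\OO:f(\varphi)=0\}$. The \emph{valuation of contact with $\varphi$} is the valuation $\nu_\varphi(f)=v(f(\varphi))$ of $\Frac(\OO/\qq_\varphi)$.
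\end{definition}

By Lemma \ref{lem:scale} we have $D\varphi\neq0$, so $h\neq0$. Since $D(f(\varphi))=h\cdot(\partial f)(\varphi)$, the prime ideal $\qq_\varphi\neq\mm$ is invariant by $\partial$, and \emph{$\nu_\varphi$ is a \lh{} valuation for $\partial$}.

\begin{example*}
A formal separatrix not contained in the zero set of $\partial$ is a trajectory with $\Gamma=\ZZ$ and $Dt=t$. A dicritical divisor gives a trajectory with the same group, namely the transversal leaf through its generic point; then $\kappa$ is the function field of the divisor. If $\lambda_1,\dots,\lambda_n\in\CC$ are linearly independent over $\QQ$, then $(t_1,\dots,t_n)$ is a trajectory of $\sum\lambda_ix_i\,\partial/\partial x_i$, for any ordering of $\ZZ^n$ in which the standard basis is positive.
\end{example*}

\section{Valuations and vector fields in dimension $n$}
\subsection{The main results}
As usual, equivalent valuations are identified.

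\begin{theorem}\label{the:main}
Let $\partial$ be a germ of holomorphic vector field at $(\CC^n,0)$ and let $\qq\neq\mm$ be an invariant prime ideal, for instance $\qq=0$. Let $\nu$ be a valuation of $\Frac(\OO/\qq)$ centered in $\OO$, with value group $\Gamma$ and residue field $\kappa$. Then
\begin{center}
$\nu$ is \lh{} for $\partial$ $\Leftrightarrow$ $\nu=\nu_\varphi$ for a formal trajectory $\varphi$ with $\qq_\varphi=\qq$.
\end{center}
In that case $\Gamma$ is a finitely generated group, $\kappa$ is a finitely generated extension of $\CC$, and $\varphi$ can be taken in a scale $\kappa[\ell][[\Gamma]]$ with this same group and this same field.
\end{theorem}

We have already proved $\Leftarrow$. For the rest, normalize $\partial$ by Lemma \ref{lem:psi} and take $\varphi=\Phi(x)$ in the following statement.

\begin{theorem}\label{the:embedding}
Let $K$ be an analytic field, $\nu$ a valuation of $K$ centered in $\OO$, and $\partial$ a derivation normalized for $\nu$. Then the value group $\Gamma$ and the residue field $\kappa$ are finitely generated, and there are a scale $\Sc=\kappa[\ell][[\Gamma]]$ and a ring homomorphism $\Phi:K\to\Sc$ such that
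\[
\ord\circ\,\Phi=\nu,\qquad D\circ\Phi=\Phi\circ\partial,\qquad\Phi(f(x))=f(\Phi(x))\quad(f\in\OO).
\]
\end{theorem}

The proof, by induction on the rank, occupies the rest of the section. If $\Gamma=0$, then $x=0$ in $K=\kappa$ and $\partial=0$, and we take $\Sc=\kappa[\ell]$.

Suppose that $\Gamma\neq0$. Let $\Delta$ be its largest proper convex subgroup, and let $\mu$ be the induced valuation with group $G=\Gamma/\Delta\subset\RR$. By Lemma \ref{lem:psi}, $\psi$ takes its values in $\Delta$. Therefore
\begin{equation}\label{eq:monotone}
\mu(\partial b)\geq\mu(b)\ \text{ for all }b\in K^\star,\ \text{ with equality if }\mu(b)\neq0.
\end{equation}
The residue field $K_1$ of $\mu$ inherits a homomorphism from $\OO$, a valuation with group $\Delta$ and residue field $\kappa$, and a normalized derivation. In order to apply the induction hypothesis we must show that $K_1$ is finitely generated.

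\subsection{Finite generation}
Let $k$ be as in Lemma \ref{lem:density}. Choose $u_1,\dots,u_e\in K$ lifting a transcendence basis of $K_1$ over $k$, and $t_1,\dots,t_r\in K$ whose values form a $\QQ$-basis of $\QQ G$. These families are finite because $k(z)$ is dense. Write $\theta_1,\dots,\theta_m$ for the commuting derivations
\[
\partial/\partial x_i\ \ (i\leq d),\qquad\partial/\partial u_i,\qquad t_i\,\partial/\partial t_i
\]
of $k(u,t)$, and $g_1,\dots,g_m\in K$ for the corresponding elements $\partial x_i$, $\partial u_i$, $\partial t_i/t_i$. We have $\mu(g_j)\geq0$. We choose the generators $z$ in \eqref{eq:system} so that they include the $g_j$.

Let $\hat K$ be the completion of $K$ for $\mu$, and $E$ the completion of an algebraic closure of $\hat K$. The derivation extends to $E$, and still satisfies $\mu(\partial b)\geq\mu(b)$. Indeed, the residue characteristic is $0$, so any finite extension of $\hat K$ lies in one obtained by an unramified extension followed by radicals. The latter has an orthogonal basis of monomials in those radicals and in a unit whose minimal polynomial has separable reduction. The inequality holds for these elements, as one sees by differentiating their equations.

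The algebraic closure $F$ of $k(u)$ in $E$ maps isomorphically onto the residue field of $E$. We identify the two, so that $K_1\subset F$. A compatible system of roots of the $t_i$ gives monomials $t^\alpha\in E$ of value $\alpha$, for $\alpha\in\QQ G$. Thus every non-zero element of $E$ has an initial term in some $F^\star t^\alpha$, and $E$ contains the field
\[
E_0=F\langle\QQ G\rangle .
\]
The $\theta_j$ extend to $E_0$, preserving each $Ft^\alpha$. On $E_0$ we have $\partial=\sum g_j\theta_j$, because both sides are continuous and agree on $k(u,t)$.

Let $\bar g_j\in K_1$ be the residue of $g_j$ and put $\partial_0=\sum\bar g_j\theta_j$. Fix a real $\delta>0$ with $\mu(g_j-\bar g_j)\geq\delta$ for all $j$. By induction on $i$,
\begin{equation}\label{eq:gain}
\mu(\partial^ib-\partial_0^ib)\geq\mu(b)+\delta\qquad(b\in E_0,\ i\geq0).
\end{equation}

\begin{lemma}\label{lem:exponents}
A non-zero operator $L\in F[\partial_0]$ is injective on $Ft^\alpha$ for all but finitely many $\alpha$.
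\end{lemma}
\begin{proof}
We first show that $\partial_0$ is injective on $Ft^\alpha$ for $\alpha\neq0$. Suppose that $\partial_0(ct^\alpha)=0$ with $c\neq0$. Taking a power, we may assume that $t^\alpha$ is a Laurent monomial in the $t_i$. Then $\partial_0c/c\in K_1$, so the conjugates of $c$ over $K_1$ satisfy the same equation. Taking their product, and the corresponding multiple of $\alpha$, we may assume that $c\in K_1$. Now $ct^\alpha$ is the initial term of some $b\in K$. By \eqref{eq:gain} we get $\mu(\partial b)>\mu(b)$, against \eqref{eq:monotone}.

We conclude by induction on the order of $L$. If $L$ kills $\tau\in F^\star t^\alpha$, then $\tau^{-1}L\circ\tau=L'\partial_0$ with $L'\in F[\partial_0]$ of smaller order. If $L$ also kills $\tau'\in F^\star t^{\alpha'}$, where $\alpha'\neq\alpha$, then $L'$ kills $\partial_0(\tau'/\tau)\in F^\star t^{\alpha'-\alpha}$.
\end{proof}

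The next lemma says that the exponents of an expansion cannot accumulate. The use of a polynomial of least degree comes from Kaplansky \cite{Kap}.

\begin{lemma}\label{lem:no-accumulation}
$E=E_0$.
\end{lemma}
\begin{proof}
Suppose that $y\in E\setminus E_0$. Subtracting initial terms repeatedly, we get $\tau_j\in F^\star t^{\alpha_j}$, $j\geq1$, such that $y_j=\tau_1+\dots+\tau_{j-1}$ satisfies $\mu(y-y_j)=\alpha_j$. As $y\notin E_0$, the $\alpha_j$ increase strictly to a finite limit $\rho$. Removing finitely many terms from $y$, we may assume that $\alpha_1+\delta>\rho$. Put
\[
Y=(y,\partial y,\dots,\partial^Ny),\qquad Y_j=(y_j,\partial_0y_j,\dots,\partial_0^Ny_j).
\]
By \eqref{eq:gain},
\begin{equation}\label{eq:jets}
\mu(Y-Y_j)\geq\alpha_j .
\end{equation}

Call a non-zero $Q\in E_0[X_0,\dots,X_N]$ \emph{stable} if $\mu(Q(Y))<\mu(Q_\beta(Y))+|\beta|\rho$ for all $\beta\neq0$. The algebraic closure of $k(z)$ is dense in $E$, and has transcendence degree at most $N$ over $k$. So some non-zero polynomial over $k$ vanishes at a point $Y'$ with $\mu(Y'-Y)\geq\rho$. By Taylor's formula it is not stable.

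Let $Q\neq0$ be non-stable of least degree. It is not constant, and its non-zero first derivatives are stable; in particular they do not vanish at $Y$. Multiply $Q$ by a monomial $t^\alpha$ so that $\min_i\mu(Q_{X_i}(Y))=0$. The stability of the derivatives gives
\[
\mu(Q_\beta(Y))+|\beta|\rho>\rho\qquad(|\beta|\geq2).
\]
Since $Q$ is not stable, it follows that $\mu(Q(Y))\geq\rho$.

Let $l_i\in F$ be the residue of $Q_{X_i}(Y)$, and put $L=\sum l_i\partial_0^i\neq0$. As $\alpha_j\to\rho$, Taylor's formula and \eqref{eq:jets} show that, for $j$ large,
\[
\mu\Big(Q(Y_j)-\sum_il_i(\partial_0^iy_j-\partial^iy)\Big)\geq\rho .
\]
Fix one such $j$ and put $b=Ly_j-Q(Y_j)\in E_0$. Then $\mu(b-\sum l_i\partial^iy)\geq\rho$. By \eqref{eq:jets}, $\mu(b-Ly_p)\geq\alpha_p$ for \emph{every} $p$. Hence the term of $b$ with exponent $\alpha_p$ is $L\tau_p$, for every $p$. By Lemma \ref{lem:exponents}, $b$ has infinitely many exponents below $\rho$. This is impossible in $E_0$.
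\end{proof}

\begin{lemma}\label{lem:finite}
The group $G$ is finitely generated, and $K_1$ is finite over $k(u)$.
\end{lemma}
\begin{proof}
We show that $z$ is isolated among its conjugates. Let $\sigma$ be an automorphism of $E=E_0$ of one of two kinds: an element of $\operatorname{Gal}(F/k(u))$ acting on the coefficients, or a substitution $t^\alpha\mapsto\chi(\alpha)t^\alpha$, where $\chi$ is a character of $\QQ G$ with values in the roots of unity. It preserves $\mu$, fixes $k$ and commutes with the $\theta_j$.

Put $h=\sigma z-z$ and suppose that $\mu(h)\geq0$. The real constants $C_i$ below do not depend on $\sigma$. If $a'$ is the Jacobian matrix of the map $a$ in \eqref{eq:system}, then
\[
\mu\big(\sigma(a(z))-a(z)-a'(z)h\big)\geq2\mu(h)-C_1 .
\]
Indeed, for polynomials over $\OO'$ this is Taylor's formula, with a constant depending only on the degree in $W$. The general case follows from \eqref{eq:density} by passing to the limit, since partial derivatives send $\pp^j$ into $\pp^{j-1}$.

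Apply $\sigma$ to the equation $\sum g_j\theta_jz=a(z)$ and subtract that equation. We get
\[
\partial h+\sum_j(\sigma g_j-g_j)(\theta_jz+\theta_jh)=\sigma(a(z))-a(z).
\]
Each $\sigma g_j-g_j$ is a component of $h$. So $\mu(\partial h-Jh)\geq2\mu(h)-C_2$ for a matrix $J$ over $E$ independent of $\sigma$. By Lemma \ref{lem:scalar} there is $L\in E[\partial]$, independent of $\sigma$, with $\mu(L)=0$ and
\[
\mu(Lh)\geq2\mu(h)-C_3 .
\]
On the other hand, \eqref{eq:gain} and Lemma \ref{lem:exponents}, applied to the reduction of $L$, give $\mu(Lh)=\mu(h)$ when $\mu(h)$ is large. Hence there is $C_4\geq0$ such that $\mu(\sigma z-z)>C_4$ implies $\sigma z=z$.

Only finitely many terms of $z$ have exponent $\leq C_4$. Their coefficients generate a finite extension $F'$ of $k(u)$, and their exponents generate, together with the $\mu(t_i)$, a finitely generated group $G'$. By the above, $z$ is fixed by $\operatorname{Gal}(F/F')$ and by the characters of the torsion group $\QQ G/G'$. So its components lie in the complete field $F'\langle G'\rangle$. As $k(z)$ is dense in $K$, this field contains $K$.
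\end{proof}

From now on we choose the $t_i$ so that their values form a $\ZZ$-basis of $G$. By Hensel's lemma, the subfield $K_1$ of $F$ lies in $\hat K$. So the successive terms of an element of $\hat K$ have coefficients in $K_1$ and exponents in $G$, and Lemma \ref{lem:no-accumulation} gives
\[
\hat K=K_1\langle G\rangle .
\]
The $\theta_j$ preserve this field. Using the $\nu(t_i)$, we identify $\Gamma$ with $G\times\Delta$, ordered lexicographically.

By Lemma \ref{lem:finite}, $K_1$ is an analytic field, and the induction hypothesis applies to it. Thus $\Delta$, $\Gamma$ and $\kappa$ are finitely generated, and we have an embedding
\[
\Phi_1:K_1\longrightarrow\Sc_1=\kappa[\ell][[\Delta]]
\]
into a scale, with the properties stated in Theorem \ref{the:embedding}. Let $H=\Phi_1(K_1)$. It is a differential subfield of $\Sc_1$ with $\ord(H^\star)=\Delta$. Its non-zero elements are units of $\Sc_1$, so their initial coefficients lie in $\kappa$.

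\subsection{Linear equations}
For $L=\sum l_iD^i$ and $\omega\in\Sc_1$, write $L_\omega=\sum l_i(D+\omega)^i$. We shall have to solve infinitely many equations $L_\omega y=b$, with a uniform bound on the supports.

\begin{lemma}\label{lem:linear}
Let $L\in H[D]$ be non-zero and let $\Omega\subset H$ be a finitely generated additive group. There is a grid $S\subset\Delta$ such that, for all $\omega\in\Omega$ and $b\in\Sc_1$, the equation $L_\omega y=b$ has a solution $y\in\Sc_1$ with $\supp y\subset\supp b+S$.
\end{lemma}
\begin{proof}
For $\gamma\in\Delta$ we have $L_\omega\circ t^\gamma=t^\gamma L_{\omega+\lambda(\gamma)}$. As $\omega$ and $\gamma$ vary, $\omega+\lambda(\gamma)$ runs through a finitely generated group. So the coefficients of all the $L_{\omega+\lambda(\gamma)}$ lie in a finite-dimensional $\QQ$-vector space $V\subset\Sc_1$. The set $\Xi=\ord(V\setminus\{0\})$ is finite, and the union $\supp V$ of the supports is grid-based. Let $M$ be a monoid, generated by finitely many positive elements, which contains the non-negative part of $\supp V-\Xi$.

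Fix $\omega$ and put $s(\gamma)=\ord(L_\omega\circ t^\gamma)$, the least exponent occurring in the coefficients of this operator. Then
\begin{equation}\label{eq:s}
s(\gamma)\in\gamma+\Xi,\qquad\supp L_\omega(pt^\gamma)\subset s(\gamma)+M\quad(p\in\kappa[\ell]).
\end{equation}

{\bf a)} \emph{The map $s$ is an increasing bijection of $\Delta$.} (Compare the Equalizer Theorem of \cite[Ch.~6]{ADH}.) Since $D$ preserves the series of positive order, composing an operator on the right with such a series strictly increases $\ord$. So $s$ is strictly increasing.

Let $\eta\neq0$. The operators $L_{\omega+\lambda(\gamma)}$ and $L_{\omega+\lambda(\gamma+\eta)}$ are obtained from each other by the substitutions $D\mapsto D\pm\lambda(\eta)$. The coefficients of $(D\pm\lambda(\eta))^i$ have support in $\Delta_\eta$. Hence
\[
s(\gamma+\eta)-s(\gamma)-\eta\in\Delta_\eta .
\]
Given $\beta\in\Delta$, start with any $\gamma$ and, if $\eta=\beta-s(\gamma)\neq0$, replace $\gamma$ by $\gamma+\eta$. The new error lies in $\Delta_\eta$. As the rank is finite, we reach $s(\gamma)=\beta$ after finitely many steps.

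{\bf b)} \emph{The coefficient of $t^{s(\gamma)}$ in $L_\omega(pt^\gamma)$ takes every value in $\kappa[\ell]$ as $p$ runs through $\kappa[\ell]$.} Choose $f\in H$ of order $\gamma$. Then $f=ct^\gamma(1+\varepsilon)$ with $c\in\kappa^\star$ and $\ord\varepsilon>0$. So $L_\omega\circ f$ and $cL_\omega\circ t^\gamma$ have the same initial part. The former has coefficients in $H$. Hence the initial part of $L_\omega\circ t^\gamma$ is $t^{s(\gamma)}I(D)$ for a non-zero polynomial $I$ with coefficients in $\kappa$. Such an operator $I(d/d\ell)$ is surjective on $\kappa[\ell]$.

Now let $\beta$ run through the well-ordered set $\supp b+M$. By a) and b) we can choose $p_\beta\in\kappa[\ell]$ recursively, so that $t^\beta$ does not occur in
\[
b-\sum_{\beta'\leq\beta}L_\omega\big(p_{\beta'}t^{s^{-1}(\beta')}\big).
\]
By \eqref{eq:s}, each coefficient of this expression is a finite sum, its support lies in $\supp b+M$, and later choices do not affect the coefficient of $t^\beta$. Thus $y=\sum p_\beta t^{s^{-1}(\beta)}$ is a solution, with support in $\supp b+M-\Xi$.
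\end{proof}

\subsection{Construction of the trajectory}
Extend $\lambda$ additively from $\Delta$ to $\Gamma=G\times\Delta$ by
\[
\lambda(\alpha)=\Phi_1(\partial_0t^\alpha/t^\alpha)\in H\qquad(\alpha\in G).
\]
This makes $\Sc=\kappa[\ell][[\Gamma]]$ a scale. Indeed, let $\gamma=(\alpha,\eta)$ with $\alpha\neq0$. Triangularity is clear. Take $f\in K$ with $\nu(f)=\eta$ and put $b=t^\alpha f$. The image under $\Phi_1$ of the residue of $\partial b/b$ is a unit of order $\psi(\gamma)\leq0$. It differs from $\lambda(\gamma)$ by a series of positive order, which proves non-resonance.

We first work in the larger ring
\[
\TT=\Sc_1\langle G\rangle\supset\Sc,
\]
whose real valuation we also denote by $\mu$. Its elements have well-ordered support in $\Gamma$. The derivation $D$ extends to $\TT$, and an operator $L\in H[D]$ acts on $\Sc_1t^\alpha$ as $L_{\lambda(\alpha)}$ acts on $\Sc_1$.

Let $\bar x=\Phi_1(x)\in\Sc_1^n$. For $f\in\OO$ and $X\in\TT^n$ with $\mu(X-\bar x)>0$, define
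\[
f(X)=\sum_\beta f_\beta(\bar x)(X-\bar x)^\beta .
\]
This is a ring homomorphism in $f$ and satisfies Taylor's formula. It is the usual substitution when $X\in\Sc^n$.

\begin{lemma}\label{lem:lift}
There is a ring homomorphism $\Phi:\hat K\to\TT$ such that $D\circ\Phi=\Phi\circ\partial$ and $\Phi(f(x))=f(\Phi(x))$ for $f\in\OO$, and which sends a series with initial term $ct^\alpha$ to one with initial term $\Phi_1(c)t^\alpha$.
\end{lemma}
\begin{proof}
Let $\Phi_0:K_1\langle G\rangle\to\TT$ act as $\Phi_1$ on the coefficients. For $\xi\in\TT^m$ with $\mu(\xi)\geq\delta$, the formula
\[
\Phi(b)=\sum_{\beta\in\NN^m}\Phi_0(\theta^\beta b)\frac{\xi^\beta}{\beta!}
\]
defines a continuous ring homomorphism with the required initial terms. The homomorphisms $f\mapsto\Phi(f(x))$ and $f\mapsto f(\Phi(x))$ agree on $\OO'$ and on $x_1,\dots,x_n$. Both send $\pp$ to elements with $\mu>0$. By \eqref{eq:density} they coincide.

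It remains to choose $\xi$. If $\theta_j$ is the derivation attached to $x_i$, to $u_i$ or to $t_i$, then respectively
\[
\Phi(x_i)=\Phi_1(x_i)+\xi_j,\qquad\Phi(u_i)=\Phi_1(u_i)+\xi_j,\qquad\Phi(t_i)=t_i\exp\xi_j .
\]
So $D\circ\Phi-\Phi\circ\partial$ vanishes on these $m$ elements if and only if
\begin{equation}\label{eq:xi}
D\xi_j=\Phi(g_j)-\Phi_1(\bar g_j)\qquad(j=1,\dots,m).
\end{equation}
That difference is a continuous derivation along $\Phi$. If \eqref{eq:xi} holds, it vanishes on $\OO'$ by the chain rule, hence on $k(u,t)$, on its algebraic extension $K_1(t)$, and on $\hat K$.

Write \eqref{eq:xi} as
\[
(D-B)\xi=R(\xi),\qquad B_{jl}=\Phi_1(\theta_l\bar g_j)\in H .
\]
The coefficients of the power series $R$ have value $\mu\geq0$, and those of degree $0$ or $1$ have value $\mu\geq\delta$. Thus $R$ preserves the complete set $\{\mu(\xi)\geq\delta\}$, and on this set
\[
\mu(R(\xi)-R(\xi'))\geq\mu(\xi-\xi')+\delta .
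\]
By Lemmas \ref{lem:scalar} and \ref{lem:linear}, $D-B$ is surjective on each $\Sc_1^mt^\alpha$. Choosing a $\kappa$-linear right inverse on each of these spaces, we get a right inverse $T$ on $\TT^m$ which preserves $\mu$. The contraction $T\circ R$ has a fixed point, and this point solves \eqref{eq:xi}.
\end{proof}

\begin{lemma}\label{lem:support}
$\Phi(K)\subset\Sc$.
\end{lemma}
\begin{proof}
Identify $K$ with $\Phi(K)$, so that $Dz=a(z)$ in $\TT^N$. It suffices to show that $z\in\Sc^N$. Indeed, $f(z)$ is then in $\Sc$ for every $f\in\OO[W]$. If it is not zero, its initial coefficient lies in $\kappa^\star$ by Lemma \ref{lem:lift}, so it is a unit of $\Sc$.

By Lemma \ref{lem:scalar}, there are $P$ and $L$ over $K[D]$ with $P(D-a'(z))=LI$ and $\mu(L)=0$. Let $\bar L\in H[D]$ be the reduction of $L$ modulo $\mu>0$. By Lemma \ref{lem:scale}, its kernel in $\Sc$ has finite dimension over $\kappa$. So $\bar L$ is injective on $\Sc_1t^\alpha$ for large $\alpha$. Lemma \ref{lem:linear}, with $\Omega=\lambda(G)$, now gives a grid $S\subset\Delta$ such that
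\begin{equation}\label{eq:inverse}
\supp y\subset\supp(\bar Ly)+S\quad\text{for all $y\in\TT$ with $\mu(y)$ large.}
\end{equation}

For a real number $A>0$, let $z^0$ and $P^0$ be obtained from $z$ and from the coefficients of $P$ by keeping the components in $\Sc_1t^\alpha$ with $\alpha<A$. They are defined over $\Sc$. Put $y=z-z^0$. Expanding $Dz=a(z)$ at $z^0$ and applying $P^0$, we get
\begin{equation}\label{eq:tail}
\bar Ly=P^0\big(a(z^0)-Dz^0\big)+Uy+P^0\sum_{|\beta|\geq2}a_\beta(z^0)y^\beta,
\end{equation}
where $U=\bar LI-P^0(D-a'(z^0))$.

When $A\to\infty$, the operator $U$ tends to $(\bar L-L)I$. So $\mu(U)>0$ for large $A$. Since $a$ is polynomial in $W$, all the $a_\beta(z^0)$ have support in one grid, and $\mu(P^0)+\mu(a_\beta(z^0))\geq-C$ with $C$ independent of $A$ and $\beta$. Fix $A>C$ so large that $\mu(U)>0$ and \eqref{eq:inverse} applies to the components of $y$.

We may suppose that $y\neq0$. Let $\Sigma\subset\Gamma$ be the union of the supports of its components, and $\gamma_0=\min\Sigma>0$. The derivation $D$ moves exponents only by elements of a fixed grid in $\Delta$. So \eqref{eq:inverse} and \eqref{eq:tail} give
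\[
\Sigma\subset S_0\cup(S_1+\Sigma)\cup\bigcup_{j\geq2}\big(S_2+\underbrace{\Sigma+\dots+\Sigma}_{j}\big),
\]
where $S_0,S_1,S_2$ are grid-based, $S_1>0$ and $S_2+\gamma_0>0$. Let $M$ be a monoid, generated by finitely many positive elements, which contains $\gamma_0$, $S_1$, $S_2+\gamma_0$ and the non-negative part of $S_0-\gamma_0$.

We claim that $\Sigma\subset\gamma_0+M$, which will finish the proof. Let $\gamma$ be the least exception. Then $\gamma\notin S_0$. If $\gamma=s_1+\gamma_1$ with $s_1\in S_1$ and $\gamma_1\in\Sigma$, then $\gamma_1<\gamma$, so $\gamma\in\gamma_0+M$. Finally, suppose that $\gamma=s_2+\gamma_1+\dots+\gamma_j$ with $s_2\in S_2$, $\gamma_i\in\Sigma$ and $j\geq2$. Every $\gamma_i$ is less than $\gamma$, so
\[
\gamma\in\gamma_0+(s_2+\gamma_0)+(j-2)\gamma_0+M\subset\gamma_0+M .
\]
In each case we have a contradiction.
\end{proof}

The description of initial terms in Lemma \ref{lem:lift} shows that $\ord\circ\,\Phi=\nu$. This completes the induction, and the proofs of Theorems \ref{the:embedding} and \ref{the:main}.

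\begin{remark*}
The proofs are unchanged for $\RR\{x_1,\dots,x_n\}$. Consider an integral curve of a real analytic vector field which tends to the origin, and along which every analytic germ has eventually constant sign. Order of growth along the curve is a valuation satisfying \eqref{eq:lh}, by the classical rule. So, in every dimension, the orders of growth of meromorphic germs along such a curve form a finitely generated group.
\end{remark*}

\section{Rank $1$ valuations and the need for a logarithm}
The first consequence extends \cite[Corollary 2]{For}, and shows that finite generation is the only new restriction on the group.

\begin{corollary}
The value groups of the valuations of $\MM$ which are \lh{} for some holomorphic vector field are exactly the groups $\ZZ^r$, $1\leq r\leq n$, with all their total orderings.
\end{corollary}
\begin{proof}
No other group occurs, by Theorem \ref{the:main} and Abhyankar's inequality. Conversely, given an ordering of $\ZZ^r$, let $t_1,\dots,t_r$ be the monomials of a positive basis. Put $Dt_i=\lambda_it_i$, with $\lambda_1,\dots,\lambda_r\in\CC$ linearly independent over $\QQ$. Put $\lambda_i=\lambda_1$ for $i>r$, and let $c_{r+1},\dots,c_n$ be indeterminates. Then $\varphi=(t_1,\dots,t_r,c_{r+1}t_1,\dots,c_nt_1)$ is a trajectory of $\sum\lambda_ix_i\,\partial/\partial x_i$ over $\CC(c_{r+1},\dots,c_n)$. It has $\qq_\varphi=0$ and the given value group.
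\end{proof}

In rank $1$, every \lh{} valuation comes from a linear field. The next statement covers at once the dicritical, formal and irrational cases of \cite{For}.

\begin{corollary}\label{cor:rank-one}
A rank $1$ valuation $\nu$ of $\MM$, centered in $\OO$ and with residue field $\kappa$, is \lh{} for $\partial=\sum a_i\,\partial/\partial x_i$ if and only if there are $\QQ$-linearly independent weights $w_1,\dots,w_r>0$, $\QQ$-linearly independent $\lambda_1,\dots,\lambda_r\in\kappa$, and $\varphi\in\kappa[[t_1,\dots,t_r]]^n$ with $\varphi(0)=0$, such that
\begin{enumerate}
\item[a)] $\sum\lambda_it_i\,\partial\varphi/\partial t_i=h\,a(\varphi)$ for some $h\in\Frac\kappa[[t_1,\dots,t_r]]$;
\item[b)] for every $f\in\OO$, $\nu(f)$ is the order of $f(\varphi)$ for the weights $w_i$.
\end{enumerate}
In particular, a \lh{} valuation of rational rank $1$ is the order along a formal separatrix defined over $\kappa$.
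\end{corollary}
\begin{proof}
Such a $\varphi$ is a formal trajectory, so the conditions are sufficient. For the converse, follow the construction of Section 3. Here $\Delta=0$, $d=0$, and $K_1=\kappa$ has the zero derivation. An entry $B_{jl}$ in the proof of Lemma \ref{lem:lift} can be non-zero only if $j$ is attached to some $t_i$ and $l$ to some $u_i$. So $B^2=0$. For $\alpha\neq0$, the operator $D-B$ acts on $\kappa^mt^\alpha$ as the invertible matrix $\lambda(\alpha)-B$. Hence $\xi$ and $\varphi$ can be chosen free of $\ell$.

The support of $\varphi$ lies in a monoid generated by finitely many positive elements of $\Gamma\subset\RR$. By Perron's algorithm \cite{Zar}, these are non-negative integer combinations of a positive basis $w_1,\dots,w_r$ of $\Gamma$. Take $t_i=t^{w_i}$ and $\lambda_i=\lambda(w_i)$.
\end{proof}

One might expect that $\ell$ can be removed from Theorem \ref{the:main} in every rank. This fails already in dimension $3$.

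\begin{proposition}
The vector field
\[
\partial=x^2\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}+(z-x+xy)\frac{\partial}{\partial z}
\]
has a \lh{} valuation of $\MM$ of rank $2$, with group $\ZZ^2$, which is not given by any trajectory $\varphi$ in a scale with group $\ZZ^2$ such that $\varphi$ and $\lambda$ are free of $\ell$.
\end{proposition}
\begin{proof}
Euler's series $\hat e(x)=\sum_{j\geq1}(j-1)!\,x^j$ satisfies $x^2\hat e'=\hat e-x$. Take the scale with monomials $t_1,t_2$, where $\ord t_2$ is infinitely larger than $\ord t_1>0$, and with $Dt_1=t_1$, $Dt_2=t_2/t_1$. Then
\[
\varphi=\big(t_1,\ t_2,\ \hat e(t_1)+\ell t_2\big)
\]
is a trajectory, with $h=1/t_1$. Write a non-zero $f\in\OO$ as $y^jg$ with $g(x,0,z)\neq0$. As $\hat e$ diverges, $g(t_1,0,\hat e(t_1))\neq0$. So $f(\varphi)\neq0$ and its initial term is free of $\ell$. Hence $\nu_\varphi$ is a \lh{} valuation of $\MM$ with group $\ZZ^2$ and rank $2$.

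Suppose that a trajectory $(X,Y,Z)$ as in the statement gives the same valuation. The series free of $\ell$ form a differential field, in which $\ord$ satisfies \eqref{eq:lh}. By the argument of Lemma \ref{lem:psi}, its function $\psi$ has at most two values. Since $DX/X=X\cdot DY/Y$, they are $\psi(\ord Y)<\psi(\ord X)$. A direct computation shows that $U=(Z-\hat e(X))/Y$ satisfies $DU=DX/X$. By \eqref{eq:lh}, $\ord U<0$. But then $\psi(\ord U)=\psi(\ord X)-\ord U$ is a third value.
\end{proof}

\section{A substitute for the separatrix}
Theorem \ref{the:main} turns the search for formal solutions into a search for valuations, and valuations can be produced by compactness. This leads to the following result, which applies in particular to the fields of \cite{GL}.

\begin{theorem}\label{the:existence}
Every germ of holomorphic vector field at $(\CC^n,0)$ with an isolated zero has a formal trajectory in a scale with $\kappa=\CC$. In particular, some irreducible invariant analytic germ of positive dimension, possibly $(\CC^n,0)$ itself, carries a \lh{} valuation with residue field $\CC$.
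\end{theorem}

We compare $\partial$ with a multivalued field which acts on finitely many given functions roughly as $f\mapsto f\log|f|$. We put $0\log0=0$.

\begin{lemma}\label{lem:W}
Let $\mathcal F\subset\OO\setminus\{0\}$ be finite. There is $C>0$ such that, for every $p$ near $0$, the convex set
\[
W(p)=\big\{w\in\CC^n:\ \big|df_p(w)-f(p)\log|f(p)|\big|\leq C|f(p)|\ \text{ for all }f\in\mathcal F\big\}
\]
is not empty.
\end{lemma}
\begin{proof}
By Hironaka's theorem \cite{Hir}, there is a proper surjective holomorphic map $\pi$ from a manifold onto a neighbourhood of $0$ such that, in suitable local coordinates $y$ around each point, every $f\circ\pi$ with $f\in\mathcal F$ has the form $uy^\beta$, where $u$ is a unit. At $p=\pi(y)$, take $w=d\pi\big(\sum y_i\log|y_i|\,\partial/\partial y_i\big)$. Then
\[
df_p(w)-f(p)\log|f(p)|=f(p)\Big(\sum_iy_i\log|y_i|\,\frac{u_{y_i}}{u}-\log|u|\Big).
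\]
This is immediate where no $y_i$ vanishes, and holds everywhere by continuity. The last factor is locally bounded, and the preimage of a compact neighbourhood of $0$ is compact.
\end{proof}

\begin{lemma}\label{lem:tangency}
Suppose that $\partial=\sum a_i\,\partial/\partial x_i$ has an isolated zero at $0$, with non-invertible linear part, and that $\mathcal F$ contains $x_1,\dots,x_n$. On every small sphere around $0$ there is a point $p$ such that $c\,a(p)\in W(p)$ for some real $c\neq0$.
\end{lemma}
\begin{proof}
Since $\mathcal F$ contains the coordinates, the sets $W(p)$ are uniformly bounded. For $w\in W(p)$ and $0<|p|<e^{-C}$ we have
\[
\operatorname{Re}\sum w_i\bar p_i\leq\sum|p_i|^2(\log|p_i|+C)\leq|p|^2(\log|p|+C)<0,
\]
so $w$ points inwards.

Fix a small sphere. We approximate $W$ as in the usual proof of Kakutani's theorem. A partition of unity gives continuous fields $w^{(j)}$ on the sphere such that $w^{(j)}(p)$ is a convex combination of vectors from sets $W(p')$ with $|p'-p|<1/j$. They satisfy the inequalities defining $W(p)$ up to errors which tend uniformly to $0$. So for large $j$ they point inwards, and have degree $(-1)^{2n}=1$.

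The degree of $a$ on the sphere is $\dim_\CC\OO/(a_1,\dots,a_n)$ \cite[Ch.~5, \S2]{GH}. This is at least $2$, because the linear part is not invertible. Hence the linear homotopy between $a$ and $w^{(j)}$ vanishes at some point $p_j$, and there $w^{(j)}(p_j)\in\RR\,a(p_j)$. Passing to a subsequence, we get in the limit a point $p$ and a vector $w\in W(p)\cap\RR\,a(p)$. It is not zero, since it points inwards.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:existence}]
Suppose first that the linear part is invertible, and let $\lambda$ be an eigenvalue of largest modulus. No $j\lambda$ with $j\geq2$ is an eigenvalue. So $\lambda t\varphi'(t)=a(\varphi(t))$ can be solved term by term in $\CC[[t]]^n$, with an eigenvector as the coefficient of $t$. This is a trajectory.

Suppose now that the linear part is not invertible. Fix $\mathcal F$ as in Lemma \ref{lem:tangency}. We get points $p_j\to0$, $p_j\neq0$, and real numbers $c_j\neq0$ such that
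\begin{equation}\label{eq:log}
\big|c_j\,\partial f(p_j)-f(p_j)\log|f(p_j)|\big|\leq C|f(p_j)|\qquad(f\in\mathcal F).
\end{equation}
Let $\mathbb K$ be an ultrapower of $\CC$ by a non-principal ultrafilter on $\NN$, with the valuation $\nu$ whose ring consists of the bounded elements. Put $c=(c_j)\in\mathbb K^\star$, and define $\epsilon:\OO\to\mathbb K$ by $\epsilon(f)=(f(p_j))$. Then:
\begin{enumerate}
\item $\nu(\epsilon(\OO))\geq0$, $\nu(\epsilon(\mm))>0$, and $\epsilon(x_i)\neq0$ for some $i$.
\item If $f\in\mathcal F$ and $\epsilon(f)=0$, then $\epsilon(\partial f)=0$.
\item Let $f,g\in\mathcal F$ with $\epsilon(fg)\neq0$, and put $q=\epsilon(f)/\epsilon(g)$ and $q'=\epsilon(g\partial f-f\partial g)/\epsilon(g)^2$. If $\nu(q)\geq0$, then $\nu(cq')\geq0$. If $\nu(q)\neq0$, then $\nu(cq'/q)<0$.
\end{enumerate}
The first two properties are clear. For the third, \eqref{eq:log} shows that $cq'/q-\log|q|$ is bounded. Moreover $q\log|q|$ is bounded when $\nu(q)\geq0$, and $\log|q|$ is unbounded when $\nu(q)\neq0$.

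Now take the ultraproduct of the structures $(\mathbb K,\nu,c,\epsilon)$ over all $\mathcal F$, by an ultrafilter containing every set $\{\mathcal F:\mathcal F\supset\mathcal F_0\}$. We obtain a valued field, an element $c\neq0$ and a homomorphism $\epsilon$ for which (1)--(3) hold with $\mathcal F=\OO\setminus\{0\}$. By (1) and (2), $\qq=\ker\epsilon$ is an invariant prime ideal different from $\mm$. By (1) and (3), the induced valuation of $\Frac(\OO/\qq)$ is centered in $\OO$ and satisfies \eqref{eq:lh}. Lemma \ref{lem:psi} and Theorem \ref{the:embedding} give a trajectory $\varphi$ in a scale $\Sc=\kappa[\ell][[\Gamma]]$, with $h\in\Sc$.

It remains to replace $\kappa$ by $\CC$. Only countably many elements of $\kappa$ occur as coefficients of $\varphi$, of $h$ and of the $\lambda(\gamma)$. Let $\mathcal A$ be the $\CC$-algebra generated by the non-zero ones and their inverses. The quotient of $\mathcal A$ by a maximal ideal is a field of countable dimension over $\CC$, so it is $\CC$. Apply the resulting homomorphism $\mathcal A\to\CC$ to the coefficients. No non-zero coefficient of $\varphi$ or of a $\lambda(\gamma)$ is killed. So we get a scale over $\CC$ and a trajectory in it.
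\end{proof}

\begin{remark*}
The zero has to be isolated; codimension $2$ is not enough. The field $z\,\partial/\partial x-2x\,\partial/\partial y$ of $\CC^3$ has the first integrals $z$ and $x^2+yz$. On a formal trajectory $\varphi$ they would be constants of positive order, hence zero. Then $a(\varphi)=0$, which contradicts $D\varphi\neq0$.
\end{remark*}

\end{document}
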